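# Short proofs of compactness and regularity for the minimal graph differential inclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tione proved that approximate solutions of the differential inclusion for two-dimensional minimal graphs are strongly compact, and that Lipschitz stationary points of integrands close to the area are regular. We give short proofs of both theorems at full strength. Compactness follows by expanding one square, without Young measures. Regularity follows from an exact identity for the area integrand. We also replace the convex integration in his third theorem, on irregular critical points for inner variations, by an explicit example. As a by-product, we show that compactness holds for sequences bounded in $W^{1,2}$, and that this exponent is sharp.

## 1. Statements and previous work

Let $\Omega\subset\mathbb R^2$ be bounded and open, and let $n\ge1$. Matrices carry the Euclidean inner product and norm. For $X,P\in\mathbb R^{n\times2}$ and $M\in\mathbb R^{2\times2}$ write

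$$
[X,P,M]=\begin{pmatrix}X\\ PJ\\ -MJ\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$

Every $(2n+2)\times2$ matrix has exactly one such representation. For $f\in C^1(\mathbb R^{n\times2})$ put

$$
M_f(X)=f(X)I-X^TDf(X),\qquad F_f(X)=[X,Df(X),M_f(X)],\qquad C_f=F_f(\mathbb R^{n\times2}).
$$

A map $u:\Omega\to\mathbb R^n$ is stationary for $\int f(Du)$ if $\operatorname{div}Df(Du)=0$ (outer variations) and $\operatorname{div}M_f(Du)=0$ (inner variations). Locally, this means that $u$ is the first block of a map $\mathcal U=(u,v,w)$ with $D\mathcal U\in C_f$ a.e. The area integrand is

$$
\mathcal A(X)=\sqrt{\det(I+X^TX)}.
$$

The following are the three theorems stated in the introduction of Tione's paper [T].

**Theorem A (compactness).** *Let $p>2$, and let $\mathcal U_j$ be bounded in $W^{1,p}(\Omega;\mathbb R^{2n+2})$. Suppose that*

$$
\int_\Omega\operatorname{dist}(D\mathcal U_j,C_{\mathcal A})\,\eta\to0\qquad\text{for all }\eta\in C_c^\infty(\Omega).
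$$

*Then a subsequence converges strongly in $W^{1,q}(\Omega)$, for every $1\le q<p$, to a map $\mathcal U$ with $D\mathcal U\in C_{\mathcal A}$ a.e.*

**Theorem B (regularity near the area).** *Let $R>0$ and $K=\{X:|X|\le R\}$. There are $\alpha>0$ and $\rho\in(0,1)$, depending only on $R$ and $n$, with the following property. Let $k\ge2$, and let $f\in C^k(\mathbb R^{n\times2})$ satisfy $\|f-\mathcal A\|_{C^2(K)}\le\alpha$. If $\mathcal U=(u,v,w)$ is Lipschitz, with $D\mathcal U\in C_f$ and $|Du|\le R$ a.e., then $\mathcal U\in C^{k-1,\rho}_{\rm loc}(\Omega)$.*

The hypotheses in [T] are slightly stronger: $|D\mathcal U|\le R$, and closeness on the ball of radius $2R$. The conclusion is interior regularity there as well.

**Theorem C (inner variations alone).** *There is a Lipschitz map $\psi:\Omega\to\mathbb R^2$ with $\operatorname{curl}(M_{\mathcal A}(D\psi)J)=0$ that is not $C^1$ on any nonempty open set.*

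In [T] the map is obtained in $W^{1,p}$ for some $p>2$.

### Previous proofs

Tione's proofs of Theorems A and B rest on two matrix inequalities [T, Proposition 3.3 and Theorem 4.1]. For Theorem A, he integrates them in turn against the product of a Young measure with itself. For Theorem B, he combines them and perturbs the result by a contradiction argument. He then uses Šverák's difference-quotient method [S], Gehring's lemma, an extension lemma for rank-one convex functions, and Morrey's theory of nonlinear systems. His proof of Theorem C uses the Kirchheim–Preiss five-gradient construction, four-gradient rigidity, Baire category and a Beltrami equation.

The closest later results are these.

- De Rosa and Tione [DT] work with varifolds in every dimension. They show that the atomic condition excludes nontrivial Young measures for stationary graphs. They also prove almost-everywhere regularity in a neighbourhood of the area that does not depend on $R$.
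- Hirsch, Mooney and Tione treat the area itself under outer variations alone, using quasiconformal maps. They prove smoothness of Lipschitz solutions [HMT1] and compactness of equi-Lipschitz approximate solutions [HMT2].
- The Lipschitz form of Theorem C is due to Duse [D]; see [HMT1, §1].

I know of no proof of the everywhere regularity in Theorem B other than Tione's; compare the overview in [GT, §1.1].

### What is new

The main contribution is the proofs.

1. Theorem A is proved in one step from the weak continuity of minors. The proof uses no Young measures, varifolds or quasiconformal maps, and neither of Tione's matrix inequalities.
2. In Theorem B, the exact identity (5) replaces both inequalities. The contradiction arguments, Gehring's lemma and the extension lemma are removed. Linear Schauder theory is needed only for $k\ge3$.
3. Theorem C is proved by an explicit fold.

Sections 2–5 contain the complete proofs. Section 6 gives three complements: an explicit $\alpha$ independent of $n$, the sharp range of $p$ in Theorem A, and an elementary proof that $W^{1,2}$ solutions are smooth.

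Several ideas are borrowed. The square expanded in Section 3 is modelled on the corrector argument of Murat and Tartar [MT], and is akin to the tilt-type pairing in [DT]. In Section 4, the choice of quadratic form is Tione's, its use on difference quotients is Šverák's, and hole filling is Widman's [W].

## 2. Two elementary facts

**The area integrand.** Put $g=I+X^TX$. Differentiating $\sqrt{\det g}$ gives $D\mathcal A(X)=\mathcal A(X)Xg^{-1}$. Hence

$$
M_{\mathcal A}(X)=\mathcal A(X)\,g^{-1},\qquad D\mathcal A(X)=XM_{\mathcal A}(X). \tag{1}
$$

In particular, $M=M_{\mathcal A}(X)$ is symmetric and positive definite, and $\det M=1$. Its eigenvalues are reciprocal, so

$$
|Z|^2\le|M|\,\langle ZM,Z\rangle\qquad\text{for all }Z\in\mathbb R^{n\times2}. \tag{2}
$$

**Null forms.** A *null form* is a linear combination of the $2\times2$ minors of a matrix. For row vectors $a,b\in\mathbb R^2$ we have $\det\binom{a}{bJ}=a\cdot b$. Therefore

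$$
\langle X,P\rangle,\qquad\text{the entries of }XM^T,\qquad\det M
$$

are null forms of $[X,P,M]$.

For scalar functions $y,z\in W^{1,2}_{\rm loc}$, a constant $b$ and $\eta\in C^\infty_c$, integration by parts gives

$$
\int\eta\,\det\binom{Dy}{Dz}=-\int(y-b)\det\binom{D\eta}{Dz}. \tag{3}
$$

Suppose that $\mathcal U_j\rightharpoonup\mathcal U$ in $W^{1,p}$ with $p>2$, and let $\omega$ be a null form. By (3) and Rellich's theorem, $\omega(D\mathcal U_j)\to\omega(D\mathcal U)$ in distributions. The sequence is bounded in $L^{p/2}$, so it also converges weakly in $L^1(\Omega)$. This is the classical weak continuity of minors.

## 3. Proof of Theorem A

Recall that on $\Omega$, a sequence that is bounded in $L^p$ and converges in measure converges in $L^q$ for all $q<p$.

Pass to a subsequence with $\mathcal U_j\rightharpoonup\mathcal U$ in $W^{1,p}$, and write $D\mathcal U=[X,P,M]$. The functions $d_j=\operatorname{dist}(D\mathcal U_j,C_{\mathcal A})$ are bounded in $L^p$ and tend to $0$ in $L^1_{\rm loc}$. Hence they tend to $0$ in $L^2(\Omega)$. Choose measurable maps

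$$
W_j=[X_j,P_j,M_j]\in C_{\mathcal A}\qquad\text{with}\qquad|W_j-D\mathcal U_j|\le d_j+1/j,
$$

for instance by taking the first admissible point of a fixed dense sequence in $C_{\mathcal A}$.

Then $W_j-D\mathcal U_j\to0$ in $L^2$. So $W_j\rightharpoonup D\mathcal U$ in $L^2$, and $\omega(W_j)\rightharpoonup\omega(D\mathcal U)$ in $L^1$ for every null form $\omega$. By (1), $M_j$ is symmetric and $P_j=X_jM_j^T$. Consequently $M$ is symmetric, and

$$
P=XM,\qquad\langle P_j,X_j\rangle\rightharpoonup\langle P,X\rangle\quad\text{in }L^1. \tag{4}
$$

Now expand the square

$$
e_j:=\langle(X_j-X)M_j,\,X_j-X\rangle=\langle P_j,X_j\rangle-2\langle P_j,X\rangle+\langle XM_j,X\rangle .
$$

Fix $t>0$ and let $E=\{x\in\Omega:|X(x)|\le t\}$. Each term on the right converges weakly in $L^1(E)$, and (4) gives

$$
\int_Ee_j\to\int_E\langle XM-P,X\rangle=0 .
$$

By (2) and the Cauchy–Schwarz inequality,

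$$
\Big(\int_E|X_j-X|\Big)^2\le\int_E|M_j|\cdot\int_Ee_j\to0 .
$$

Since $t$ is arbitrary, $X_j\to X$ in measure on $\Omega$. Thus $W_j=F_{\mathcal A}(X_j)$, and with it $D\mathcal U_j$, converges in measure to $F_{\mathcal A}(X)$. Also $\mathcal U_j\to\mathcal U$ in measure, by Rellich's theorem on discs. The $W^{1,p}$ bound now gives $\mathcal U_j\to\mathcal U$ in $W^{1,q}(\Omega)$ for all $q<p$, and $D\mathcal U=F_{\mathcal A}(X)\in C_{\mathcal A}$ a.e. ∎

## 4. Proof of Theorem B

**Lemma.** *Let $X,Y\in\mathbb R^{n\times2}$, and put $Z=X-Y$, $M=M_{\mathcal A}(X)$, $N=M_{\mathcal A}(Y)$. Then $\det(M-N)\le0$, and*

$$
\langle D\mathcal A(X)-D\mathcal A(Y),Z\rangle-\frac{\mathcal A(X)+\mathcal A(Y)}2\det(M-N)=\Big\langle Z\,\frac{M+N}2,\,Z\Big\rangle. \tag{5}
$$

*Proof.* Put $S=M-N$. Expanding $\det(M-S)=1$ and $\det(N+S)=1$ gives

$$
\langle M^{-1},S\rangle=\det S=-\langle N^{-1},S\rangle .
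$$

In particular $\det S=2-\operatorname{tr}(M^{-1}N)\le0$, because $M^{-1}N$ has positive eigenvalues with product $1$. By the symmetry of $S$ and by (1),

$$
\begin{aligned}
\langle(X+Y)S,Z\rangle&=\langle X^TX-Y^TY,S\rangle\\
&=\langle\mathcal A(X)M^{-1}-\mathcal A(Y)N^{-1},S\rangle=(\mathcal A(X)+\mathcal A(Y))\det S .
\end{aligned}
$$

Now take the inner product of $2(XM-YN)=Z(M+N)+(X+Y)S$ with $Z$. ∎

We use two textbook results, in which $0<\rho<1$.

- **Dirichlet growth** [M, Theorem 3.5.2]. If $V\in W^{1,2}_{\rm loc}(\Omega)$ and $\int_{B_r(x)}|DV|^2=O(r^{2\rho})$ as $r\to0$, locally uniformly in $x$, then $V\in C^{0,\rho}_{\rm loc}$.
- **Linear Schauder theory** [GM, Chapter 5]. Let $\ell\ge0$, and let the coefficient tensor $a\in C^{\ell,\rho}_{\rm loc}$ satisfy $a(x)[Z,Z]\ge c|Z|^2$ for some $c>0$ and all rank-one $Z$. Then every $W^{1,2}_{\rm loc}$ weak solution of $\operatorname{div}(a\,D\varphi)=0$ lies in $C^{\ell+1,\rho}_{\rm loc}$.

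Below, $c$ and $C$ denote positive constants depending only on $R$ and $n$.

**Step 1: a null form that is positive on differences.** Put $L=\sqrt{1+R^2}$. For $X\in K$, the eigenvalues of $g$ lie in $[1,L^2]$. Hence $\mathcal A(X)\le L^2$ and $L^{-1}I\le M_{\mathcal A}(X)\le LI$. Consider the null form

$$
\omega([X,P,M])=\langle X,P\rangle-L^2\det M .
$$

The Lemma gives

$$
\omega\big(F_{\mathcal A}(X)-F_{\mathcal A}(Y)\big)\ge L^{-1}|X-Y|^2\qquad(X,Y\in K). \tag{6}
$$

On the convex set $K$, the map $F_{\mathcal A}$ is $C$-Lipschitz and $F_f-F_{\mathcal A}$ is $C\alpha$-Lipschitz. Take $\alpha\le1$. Since $\omega$ is a quadratic form, replacing $\mathcal A$ by $f$ changes the left side of (6) by at most $C\alpha|X-Y|^2$. So, for small $\alpha$,

$$
\omega\big(F_f(X)-F_f(Y)\big)\ge\frac{|X-Y|^2}{2L}\ge c\,|F_f(X)-F_f(Y)|^2\qquad(X,Y\in K). \tag{7}
$$

**Step 2: $D\mathcal U$ is Hölder continuous.** Let $V$ be a difference quotient of $\mathcal U$ in the $i$-th coordinate direction, with step $h$. On each compact subset of $\Omega$, it is bounded uniformly for small $h$, and (7) gives $c|DV|^2\le\omega(DV)$ a.e. Apply (3) with test function $\eta^2$. For every constant vector $b$ we get

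$$
\int\eta^2|DV|^2\le C\int|\eta|\,|DV|\,|D\eta|\,|V-b|,
$$

and therefore

$$
\int\eta^2|DV|^2\le C\int|D\eta|^2|V-b|^2. \tag{8}
$$

Taking $b=0$ shows that $\mathcal U\in W^{2,2}_{\rm loc}$. Letting $h\to0$, we obtain (8) for $V=\partial_i\mathcal U$.

For this $V$, put $\Phi(r)=\int_{B_r(x)}|DV|^2$. If $B_{2r}(x)\Subset\Omega$, choose $\eta\in C_c^\infty(B_{2r}(x))$ with $\eta=1$ on $B_r(x)$ and $|D\eta|\le2/r$. Let $b$ be the mean of $V$ on the annulus $B_{2r}(x)\setminus B_r(x)$. By (8) and Poincaré's inequality on the annulus,

$$
\Phi(r)\le C\big(\Phi(2r)-\Phi(r)\big),\qquad\text{that is,}\qquad\Phi(r)\le\frac C{C+1}\,\Phi(2r).
$$

We may assume $C\ge1$ and write $C/(C+1)=2^{-2\rho}$ with $0<\rho\le\frac12$. Iteration gives $\Phi(r)=O(r^{2\rho})$, locally uniformly in $x$. By Dirichlet growth, $\mathcal U\in C^{1,\rho}_{\rm loc}$. This proves the theorem for $k=2$.

**Step 3: $k\ge3$.** Let $X\in K$ and let $Z$ have rank one. By the Cauchy–Binet formula, $\mathcal A(X+tZ)^2$ equals $1+|X+tZ|^2$ plus the sum of the squares of the $2\times2$ minors of $X+tZ$. These minors are affine in $t$. Hence

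$$
\mathcal A(X+tZ)=\sqrt{\kappa(t-t_0)^2+m}\qquad\text{for some }t_0\in\mathbb R,\ \kappa\ge|Z|^2,\ m\ge1 .
$$

Differentiating twice gives

$$
D^2\mathcal A(X)[Z,Z]=\frac{\kappa m}{\mathcal A(X)^3}\ge L^{-6}|Z|^2 .
$$

For small $\alpha$, therefore, $D^2f(X)[Z,Z]\ge\frac12L^{-6}|Z|^2$.

Since $Df(Du)J=Dv$ is a gradient, $\operatorname{div}Df(Du)=0$. As $u\in W^{2,2}_{\rm loc}$ and $Du$ is bounded, we may differentiate this equation:

$$
\operatorname{div}\big(D^2f(Du)\,D\partial_iu\big)=0 .
$$

If $Du\in C^{\ell,\rho}_{\rm loc}$ with $0\le\ell\le k-3$, then $D^2f(Du)\in C^{\ell,\rho}_{\rm loc}$, and Schauder theory gives $Du\in C^{\ell+1,\rho}_{\rm loc}$. Starting from Step 2, we reach $Du\in C^{k-2,\rho}_{\rm loc}$. Finally $F_f\in C^{k-1}$, so $D\mathcal U=F_f(Du)\in C^{k-2,\rho}_{\rm loc}$. ∎

## 5. Proof of Theorem C

Take a measurable set $S\subset\mathbb R$ such that both $S$ and its complement meet every open interval in positive measure. The standard construction is to choose inductively two compact nowhere dense sets $S_i,S_i'$ of positive measure in the $i$-th rational interval, with all these sets pairwise disjoint, and to put $S=\bigcup_iS_i$. Define

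$$
\psi(x_1,x_2)=\Big(\int_0^{x_1}(2\cdot\mathbf 1_S(t)-1)\,dt,\ x_2\Big).
$$

Then $\psi$ is Lipschitz and $D\psi=\operatorname{diag}(\pm1,1)$ a.e. By (1), $M_{\mathcal A}(D\psi)=I$, so the equation holds. In every disc both signs occur on sets of positive measure. Hence $D\psi$ has no continuous representative on any disc. ∎

## 6. Complements

Nothing in this section is needed for Theorems A–C.

### 6.1. An explicit neighbourhood

**Proposition 1.** *Normalize the $C^2$ norm so that it bounds the Euclidean norms of the first and second derivatives. Then Theorem B holds with $\alpha=\frac1{16}(1+R^2)^{-3}$, for every $n$.*

*Proof.* Put $Q=g^{-1/2}(X^TZ+Z^TX)g^{-1/2}$, so that $|Q|\le2|Z|$. Differentiating (1) gives

$$
DM_{\mathcal A}(X)[Z]=-M_{\mathcal A}(X)^{1/2}\big(Q-\tfrac12(\operatorname{tr}Q)I\big)M_{\mathcal A}(X)^{1/2}.
$$

So $M_{\mathcal A}$ is $2L$-Lipschitz on $K$. The Lipschitz constants of $Df-D\mathcal A$ and $M_f-M_{\mathcal A}$ on $K$ are at most $\alpha$ and $(\sqrt2+1+R)\alpha\le3L\alpha$, respectively.

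For $2\times2$ matrices, $|\det(A+B)-\det A|\le|A||B|+\frac12|B|^2$. With $\alpha=L^{-6}/16$, the error in Step 1 is therefore at most

$$
\big(\alpha+6L^4\alpha+\tfrac92L^4\alpha^2\big)|X-Y|^2\le8L^4\alpha\,|X-Y|^2\le\frac{|X-Y|^2}{2L}.
$$

Step 3 requires only $\alpha\le L^{-6}/2$. ∎

### 6.2. The sharp exponent

**Proposition 2.** *Theorem A also holds for $p=2$. If $n\ge2$, it fails for every $p\in(1,2)$, even for exact solutions.*

*Proof.* Let $p=2$, and pass to a subsequence with $\mathcal U_j\rightharpoonup\mathcal U$. It suffices to show, on each disc in $\Omega$ and along a further subsequence, that $D\mathcal U_j\to D\mathcal U\in C_{\mathcal A}$ in measure. A diagonal argument then finishes the proof.

We use the decomposition lemma [FMP, Lemma 1.2]. It states that a bounded sequence in $W^{1,2}$ of a disc has a subsequence which agrees, outside sets of measure tending to zero, with a bounded sequence $\widetilde{\mathcal U}_j$ for which $|D\widetilde{\mathcal U}_j|^2$ is equi-integrable. The new sequence has the same weak limit, and $\operatorname{dist}(D\widetilde{\mathcal U}_j,C_{\mathcal A})\to0$ in measure.

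Section 3 used $p>2$ only to obtain $d_j\to0$ in $L^2$ and the weak $L^1$ convergence of null forms. For $\widetilde{\mathcal U}_j$, both follow from equi-integrability, by the theorems of Vitali and Dunford–Pettis. So that proof applies and gives the claim.

For $p<2$ we use cavitation, as Ball and Murat did [BM, Counterexample 7.4]. Take $n=2$; for larger $n$, add zero components to $u$ and $v$. If $H$ is symmetric and positive definite with $\det H=1$, then $I+H^2=(\operatorname{tr}H)H$ and $HJH=J$. By (1),

$$
M_{\mathcal A}(H)=H^{-1},\qquad D\mathcal A(H)=I,\qquad M_{\mathcal A}(H)J=JH .
$$

Thus $(u,Jx,-Ju)$ solves the inclusion whenever $Du$ is a.e. such a matrix.

On the unit disc, the map $\phi(x)=\sqrt{|x|^2+3}\;x/|x|$ has this property. It belongs to $W^{1,p}$ for $p<2$ and equals $2x$ on the boundary. Cover almost all of $\Omega$ by disjoint discs $B_r(a)\subset\Omega$ with $r\le1/j$, and on each of them put

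$$
u_j(x)=2a+r\,\phi\big((x-a)/r\big).
$$

Then $u_j-2x$ is bounded in $W^{1,p}_0(\Omega)$ and tends to $0$ in $L^\infty$. But $\det Du_j=1$ a.e., whereas $\det(2I)=4$. So no subsequence of the exact solutions $(u_j,Jx,-Ju_j)$ converges in $W^{1,1}$. ∎

### 6.3. Smoothness of $W^{1,2}$ solutions

The remaining result announced in [T] is deduced there from Monge–Ampère regularity theory. Lewy's change of variables, as used by Nitsche [N], reduces it to harmonic functions.

**Proposition 3** ([T, Proposition 4.3]). *If $\mathcal U=(u,v,w)\in W^{1,2}_{\rm loc}$ and $D\mathcal U\in C_{\mathcal A}$ a.e., then $\mathcal U$ is smooth.*

*Proof.* The field $H=D(Jw)=M_{\mathcal A}(Du)^{-1}\in L^2_{\rm loc}$ is symmetric and positive definite, with determinant $1$. It suffices to prove that $H$ is smooth, because each component of $u$ solves the linear equation $\operatorname{div}(H^{-1}\nabla u^i)=0$.

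After a translation, we work near the centre of a disc $B=B_r(0)\Subset\Omega$. Let $H_\varepsilon$ be a mollification of $H$. Define $T_\varepsilon$ on $\overline B$ by $DT_\varepsilon=I+H_\varepsilon$ and $T_\varepsilon(0)=0$. Since $DT_\varepsilon\ge I$, this map is a diffeomorphism that does not decrease distances, and $T_\varepsilon(B)\supset B$. The inverses $G_\varepsilon:B\to B$ are $1$-Lipschitz. Along a subsequence they converge uniformly to a map $G$, with $DG$ symmetric and positive semidefinite.

Changing variables gives

$$
\int_B|\operatorname{div}G_\varepsilon-1|=\int_{G_\varepsilon(B)}|1-\det H_\varepsilon|\to0,\qquad
|B|=\int_{G_\varepsilon(B)}\det(I+H_\varepsilon).
$$

By the first formula, $\operatorname{div}G=1$. Since also $\operatorname{curl}G=0$, the map $G$ is harmonic. In the second formula the integrands converge in $L^1(B)$, so $|G_\varepsilon(B)|\ge c_0>0$. The eigenvalues of $DG_\varepsilon$ lie in $(0,1]$, so for every unit vector $\xi$,

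$$
\int_B\xi\cdot DG_\varepsilon\,\xi\ge\int_B\det DG_\varepsilon\ge c_0 .
$$

The nonnegative harmonic function $\xi\cdot DG\,\xi$ is thus not identically zero, and hence is positive. So $G$ is a smooth diffeomorphism onto its image.

Choose $\delta>0$ with $|G|\ge2\delta$ on $\partial B_{r/2}$. For small $\varepsilon$ we have $B_\delta\subset G_\varepsilon(B_{r/2})$, and $|G(T_\varepsilon(x))-x|\le\|G-G_\varepsilon\|_\infty$ on $B_\delta$. Hence $T_\varepsilon\to G^{-1}$ uniformly on $B_\delta$, and $H=D(G^{-1})-I$ is smooth there. ∎

## References

[BM] J. M. Ball and F. Murat, *$W^{1,p}$-quasiconvexity and variational problems for multiple integrals*, J. Funct. Anal. 58 (1984), 225–253.

[D] E. Duse, *Generic ill-posedness of the energy-momentum equations and differential inclusions*. Cited here through [HMT1, §1].

[DT] A. De Rosa and R. Tione, *Regularity for graphs with bounded anisotropic mean curvature*, Invent. Math. 230 (2022), 463–507.

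[FMP] I. Fonseca, S. Müller and P. Pedregal, *Analysis of concentration and oscillation effects generated by gradients*, SIAM J. Math. Anal. 29 (1998), 736–756.

[GM] M. Giaquinta and L. Martinazzi, *An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs*, 2nd ed., Edizioni della Normale, 2012.

[GT] A. Guerra and R. Tione, *Stationary points of conformally invariant polyconvex energies*, arXiv:2606.10586.

[HMT1] J. Hirsch, C. Mooney and R. Tione, *On the Lawson–Osserman conjecture*, arXiv:2308.04997.

[HMT2] J. Hirsch, C. Mooney and R. Tione, *Regularity for the prescribed vertical mean curvature system in the plane*, arXiv:2610.01970.

[M] C. B. Morrey, *Multiple Integrals in the Calculus of Variations*, Springer, 1966.

[MT] F. Murat and L. Tartar, *H-convergence*, in Topics in the Mathematical Modelling of Composite Materials, Birkhäuser, 1997, 21–43.

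[N] J. C. C. Nitsche, *Elementary proof of Bernstein's theorem on minimal surfaces*, Ann. of Math. 66 (1957), 543–544.

[S] V. Šverák, *On Tartar's conjecture*, Ann. Inst. H. Poincaré Anal. Non Linéaire 10 (1993), 405–412.

[T] R. Tione, *Minimal graphs and differential inclusions*, Comm. Partial Differential Equations 46 (2021); arXiv:2002.02157. Numbering refers to the arXiv text.

[W] K.-O. Widman, *Hölder continuity of solutions of elliptic systems*, Manuscripta Math. 5 (1971), 299–308.
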